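\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\LS}{\mathrm{L}}
\newcommand{\PSP}{\mathrm{PSP}}
\newcommand{\FOC}{\mathsf{FOC}}
\newcommand{\FPC}{\mathsf{FPC}}
\newcommand{\LFP}{\mathsf{LFP}}
\newcommand{\DTC}{\mathsf{DTC}}
\newcommand{\LREC}{\mathsf{LREC}}
\newcommand{\lrec}{\mathsf{lrec}}
\newcommand{\Pfrak}{\mathfrak{P}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\tgt}{\mathtt{t}}
\renewcommand{\phi}{\varphi}

\title{Separating LREC from LFP with Pascal's Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

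\begin{document}

\maketitle

\begin{abstract}
The logic $\LREC_=$ of Grohe et al.\ adds to first-order logic with counting a
form of recursion that can be evaluated in logarithmic space. Dawar and
Ferreira Santos proved that it cannot define the path systems problem, and so
does not contain the fixed-point logic $\LFP$. We give a short, self-contained
proof of their theorem. The hard instances are built from the polynomials
$X^j(1+X)^i$ modulo a prime. An elementary fact about sparse polynomials gives
these instances a back-and-forth property, and the theorem follows by induction
on formulas, with no need for a game specific to the logic.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ever since Fagin matched $\NP$ with existential second-order
logic~\cite{Fagin}, descriptive complexity has sought logics for smaller
classes. On ordered structures, fixed-point logic $\LFP$ captures $\PT$ and
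deterministic transitive closure logic $\DTC$ captures logarithmic space $\LS$
(see~\cite{Imm99}). Without an order, $\DTC$ misses properties in $\LS$ even on
trees, and even when counting is added~\cite{EI}. This led Grohe, Gru{\ss}ien,
Hernich and Laubner~\cite{GGHL} to the logic $\LREC_=$. It captures $\LS$ on
trees and on interval graphs, and it lies within $\FPC$, the extension of
$\LFP$ with counting.

Dawar and Ferreira Santos~\cite{DS} proved that this last inclusion is strict:
the \emph{path systems problem} ($\PSP$), which is definable in $\LFP$, is not
definable in $\LREC_=$. Their instances add up residues modulo a prime along a
binary tree. They design a game for the logic, in which Duplicator shifts the
residues by \emph{offsets} and must keep non-zero offsets away from the leaves.
The tree has only logarithmic height, so there is little room, and most of the
work goes into showing that an entire recursion brings the non-zero offsets
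down by only a constant number of levels.

Later, van Bergerem, Grohe, Kiefer and Oeljeklaus~\cite{BGKO} translated
$\LREC_=$ into counting logic with boundedly many variables and logarithmic
quantifier rank, by constructing formulas along a tree decomposition of the
recursion. This opens a second route to the separation, through lower bounds on
quantifier rank. Such bounds go back to Immerman's work on alternating
reachability~\cite{Imm81}, and Berkholz and Nordstr\"om~\cite{BN} prove them
for counting logic using parity constraints on pyramids of high dimension. Our
proof is in the spirit of this second route, but it needs neither the
translation nor these lower bounds.

We keep the modular addition and the offsets of~\cite{DS}, and replace the tree
by Pascal's triangle with $p$ rows, modulo $p$. A quantifier then costs a
constant number of rows. The reason is a weak form of the gap theorem of
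Chattopadhyay et al.~\cite{CGKPS}, which we derive in a few lines from a lemma
of Haj\'os~\cite{Hajos}. As the structure has at most $p^3$ elements, there is
now room for crude estimates. Following a path of polynomial length costs
$O(\log p)$ rows, by halving as in Savitch's theorem~\cite{Savitch}. A
recursion costs $O(\log^2 p)$ rows, by the familiar division of a tree into
heavy paths~\cite{ST}. So no formula can use up all $p$ rows. Every step of
this argument is proved below.

\section{Preliminaries}\label{sec:prelims}

All structures are finite. For first-order logic with counting, $\FOC$, and for
$\LFP$ we refer to~\cite{Libkin}. In a structure with universe $U$, element
variables range over $U$ and number variables over a disjoint ordered set
$\Ncal(U)=\{0,\ldots,|U|\}$. A tuple $\vec n$ of numbers codes an integer
$\langle\vec n\rangle$ in base $|U|+1$. A \emph{domain} of dimension $c$ is a
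product of $c$ factors, each of which is $U$ or $\Ncal(U)$. We write its
members as $u,v,\ldots$, without arrows, and we concatenate tuples by
juxtaposition.

\subsection{\texorpdfstring{$\LREC_=$}{LREC=}}

Let $G$ be a finite directed graph in which each vertex $u$ has a label
$C(u)\subseteq\nats$, and write $d(v)$ for the in-degree of $v$. A \emph{call}
is a pair $(u,\ell)$ of a vertex and a \emph{counter} $\ell\in\nats$. If
$\ell>0$, its \emph{children} are the calls
\[
  \bigl(v,\lfloor(\ell-1)/d(v)\rfloor\bigr),\qquad
  \text{one for each edge } u\to v,
\]
and it is \emph{accepted} if, and only if, the number of its accepted children
belongs to $C(u)$. A call $(u,0)$ has no children. In~\cite{DS} it is accepted
when $0\in C(u)$, and in~\cite{GGHL} it is never accepted. Our proof covers
both conventions.

The logic $\LREC_=$ is obtained by adding to the rules of $\FOC$ a rule that
forms
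\begin{equation}\label{eq:lrec}
  [\lrec_{\vec x,\vec y,\vec\nu}\;\phi_E,\phi_\sim,\phi_C](\vec z,\vec\kappa)
\end{equation}
from formulas $\phi_E(\vec x,\vec y)$, $\phi_\sim(\vec x,\vec y)$ and
$\phi_C(\vec x,\vec\nu)$. Here $\vec x$, $\vec y$ and $\vec z$ take values in a
common domain $W$, while $\vec\nu$ and $\vec\kappa$ consist of number
variables. The three formulas may have further free variables. These, together
with $\vec z$ and $\vec\kappa$, are the free variables of~\eqref{eq:lrec}.

A tuple $\vec a$ of values for all the free variables determines a labelled
graph $G_{\vec a}$. Its vertices are the classes $[u]$ of the least equivalence
relation on $W$ that contains the relation defined by $\phi_\sim$. There is an
edge $[u]\to[v]$ if $\phi_E$ holds of some pair in $[u]\times[v]$. The label
$C([u])$ is the set of those $\langle\vec n\rangle$ for which
$\phi_C(v,\vec n)$ holds for some $v\in[u]$. If $w$ and $\vec m$ are the values
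of $\vec z$ and $\vec\kappa$, then~\eqref{eq:lrec} is true if, and only if, the
call $([w],\langle\vec m\rangle)$ is accepted in $G_{\vec a}$.

\subsection{The Path Systems Problem}

An instance of $\PSP$ is a structure $(U,R,S,\tgt)$ with $R\subseteq U^3$,
$S\subseteq U$ and $\tgt\in U$. The \emph{upward closure} of $S$ is the least
superset of $S$ that contains $c$ whenever it contains $a$ and $b$ and
$(a,b,c)\in R$. The instance is positive if $\tgt$ lies in this set. The
closure is a least fixed point, so $\PSP$ is definable in $\LFP$.

\section{Structures and Offsets}\label{sec:structures}

Let $p$ be a prime. The set of \emph{nodes} is the set of polynomials
\[
  V=\{X^j(1+X)^i \mid i,j\ge0,\ i+j<p\}\subseteq\Zp[X].
\]
Distinct pairs $(i,j)$ give distinct polynomials, and we call $i$ the
\emph{height} of $X^j(1+X)^i$.

\begin{definition}\label{def:structure}
The structure $\Pfrak_p$ has universe $U=V\times\Zp$ and relations
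\begin{align*}
  R&=\{((f,a),(g,b),(f+g,a+b)) \mid f,\,g,\,f+g\in V
       \text{ and } a,b\in\Zp\},\\
  S&=\{(f,0)\mid f\in V \text{ has height } 0\}.
\end{align*}
\end{definition}

Note that $|U|\le p^3$. The upward closure of $S$ is exactly $V\times\{0\}$.
Indeed, this set contains $S$ and is closed under $R$, and all of it is reached
because of Pascal's rule
\[
  X^j(1+X)^i=X^j(1+X)^{i-1}+X^{j+1}(1+X)^{i-1}.
\]

An \emph{offset} is a $\Zp$-linear map $\lambda:\Zp[X]\to\Zp$. It acts as a
permutation of $U$ by $(f,a)\mapsto(f,a+\lambda(f))$. We let it fix all numbers
and act on tuples entry by entry. The \emph{nodes of} a tuple are the first
components of its entries in $U$. Offsets do not change them.

\begin{definition}\label{def:equiv}
For $r\in\nats$ and tuples $\vec a,\vec b$ over $U\cup\Ncal(U)$, write
$\vec a\equiv_r\vec b$ if some offset takes $\vec a$ to $\vec b$ and vanishes
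on all nodes of $\vec a$ that have height at most $r$.
\end{definition}

This is an equivalence relation, which becomes finer as $r$ grows. It is
preserved if we delete, repeat or reorder entries in the same way on both
sides, or append the same numbers to both. Moreover, if
$\vec a\equiv_0\vec b$, then $\vec a$ and $\vec b$ satisfy the same atomic
formulas in $\Pfrak_p$. For the offset is a permutation that fixes numbers, it
preserves $R$ by linearity, and the only entries of $\vec a$ that it can move
have nodes of positive height, where $S$ never holds.

\section{Extending Offsets}\label{sec:extending}

In this section we show that equivalent tuples can be extended to longer
equivalent tuples, at a small cost in $r$. We start with the lemma of
Haj\'os~\cite{Hajos}, in the form it takes modulo $p$.

\begin{proposition}\label{prop:hajos}
A non-zero $g\in\Zp[X]$ of degree less than $p$ that is divisible by $(1+X)^e$
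has at least $e+1$ monomials.
\end{proposition}
\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. Let $e>0$. Dividing by a
power of $X$, we may assume that $g$ has a non-zero constant term. Since
$0<\deg g<p$, the derivative of $g$ is non-zero and has exactly one monomial
fewer than $g$. It is divisible by $(1+X)^{e-1}$, so it has at least $e$
monomials.
\end{proof}

It follows that a short linear relation cannot link nodes of very different
heights. A sharper bound is proved in~\cite{CGKPS} using Wronskians, but any
bound independent of $p$ will do.

\begin{proposition}\label{prop:gap}
In a minimal linearly dependent set of at most $k$ nodes, any two heights
differ by less than $k!$.
\end{proposition}
\begin{proof}
Write the dependence as $c_1f_1+\cdots+c_mf_m=0$, where the heights are
$h_1\le\cdots\le h_m$, and put $e_s=h_s-h_1+1$. For $1\le s<m$, consider
\[
  g=\frac{c_1f_1+\cdots+c_sf_s}{(1+X)^{h_1}}
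   =-\frac{c_{s+1}f_{s+1}+\cdots+c_mf_m}{(1+X)^{h_1}}.
\]
By minimality, $g\ne0$. The first expression is a sum of $s$ polynomials with
at most $e_s$ monomials each. The second is divisible by $(1+X)^{e_{s+1}-1}$.
Hence $e_{s+1}\le s\,e_s$ by Proposition~\ref{prop:hajos}. As $e_1=1$, we get
$e_m\le(m-1)!\le k!$.
\end{proof}

We deduce a back-and-forth property, of the bijective kind introduced by
Hella~\cite{Hella}.

\begin{proposition}\label{prop:extend}
Let $W$ be a domain of dimension $c$ and let $k\ge|\vec a|+c$. If
$\vec a\equiv_{r+k!}\vec b$, then there is a permutation $\pi$ of $W$ such that
$\vec a\,u\equiv_r\vec b\,\pi(u)$ for all $u\in W$.
\end{proposition}
\begin{proof}
Let $\lambda$ witness $\vec a\equiv_{r+k!}\vec b$ and let $A$ be the set of
nodes of $\vec a$. Given a set $Y$ of at most $c$ nodes, all of height at most
$r$, we first find an offset $\lambda_Y$ that agrees with $\lambda$ on $A$ and
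vanishes on $Y$.

The two requirements agree on $A\cap Y$, so they define a function
$\rho:A\cup Y\to\Zp$. It is zero at all heights up to $r+k!$. On each minimal
dependent set $Z\subseteq A\cup Y$, the function $\rho$ coincides with a linear
map: if $Z\subseteq A$ it coincides with $\lambda$, and if $Z$ meets $Y$ it is
zero on $Z$ by Proposition~\ref{prop:gap}. Now take a maximal independent set
$B\subseteq A\cup Y$ and an offset $\lambda_Y$ that agrees with $\rho$ on $B$.
Any other $f\in A\cup Y$ lies in a minimal dependent subset of $B\cup\{f\}$,
and so $\lambda_Y(f)=\rho(f)$ as well.

For $u\in W$, let $Y(u)$ be the set of nodes of $u$ of height at most $r$, and
let $\pi(u)$ be the image of $u$ under $\lambda_{Y(u)}$. This offset witnesses
$\vec a\,u\equiv_r\vec b\,\pi(u)$. Each $\lambda_Y$ permutes the set
$\{u\in W\mid Y(u)=Y\}$, so $\pi$ is a permutation.
\end{proof}

By repeated halving, we can match a long sequence at logarithmic cost.

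\begin{proposition}\label{prop:sequence}
Let $W$ be a domain of dimension $c$, let $k\ge|\vec a|+3c$, and let
$u_0,\ldots,u_m\in W$ with $1\le m\le2^j$. If
$\vec a\,u_0u_m\equiv_{r+j\cdot k!}\vec b\,u_0'u_m'$, then there are
$u_1',\ldots,u_{m-1}'\in W$ such that
$\vec a\,u_iu_{i+1}\equiv_r\vec b\,u_i'u_{i+1}'$ for all $i<m$.
\end{proposition}
\begin{proof}
We use induction on $j$. If $m=1$ there is nothing to prove. Otherwise $j\ge1$,
and we put $h=\lceil m/2\rceil$. Proposition~\ref{prop:extend} gives $u_h'$
with $\vec a\,u_0u_mu_h\equiv_{r+(j-1)k!}\vec b\,u_0'u_m'u_h'$. Apply the
induction hypothesis to $u_0,\ldots,u_h$ and to $u_h,\ldots,u_m$.
\end{proof}

\section{Inexpressibility of PSP in \texorpdfstring{$\LREC_=$}{LREC=}}
\label{sec:result}

We now show that every formula of $\LREC_=$ respects $\equiv_r$ for some $r$
much smaller than $p$. It is convenient to speak of functions, identifying
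formulas and relations with their truth values in $\{0,1\}$.

\begin{definition}\label{def:stable}
Let $F$ be a function of a fixed tuple of variables, defined on $\Pfrak_p$ for
every prime $p$. It is \emph{$r$-invariant} on $\Pfrak_p$ if
$\vec a\equiv_r\vec b$ implies $F(\vec a)=F(\vec b)$. It is \emph{stable} if it
is $r(p)$-invariant on each $\Pfrak_p$, for some $r(p)=O(\log^2p)$.
\end{definition}

Atomic formulas and the values of number variables are $0$-invariant. Any
function of finitely many stable functions, each applied to some of the
variables, is again stable: take the largest $r$.

\begin{proposition}\label{prop:closure}
Let $u$ and $v$ range over the domain $W$ of a fixed tuple of variables.
\begin{enumerate}
\item If $F(\vec a,u)$ is stable and real-valued, then $\sum_{u\in W}F(\vec a,u)$
  is stable. In particular, quantifiers and counting preserve stability.
\item If the relation $F(\vec a,u,v)$ is stable, then so is its transitive
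  closure in $u$ and $v$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose $F$ is $r$-invariant, and put $k=|\vec a|+3c$, where $c$ is the
dimension of $W$. If $\vec a\equiv_{r+k!}\vec b$, then the permutation of
Proposition~\ref{prop:extend} matches the sums for $\vec a$ and $\vec b$ term
by term. This proves~(1).

For~(2), let $j=\lceil\log_2|W|\rceil=O(\log p)$ and suppose
$\vec a\,uv\equiv_{r+j\cdot k!}\vec b\,u'v'$. If there is a path from $u$ to
$v$ in $F(\vec a,\cdot,\cdot)$, then there is one of length at most $2^j$.
Proposition~\ref{prop:sequence} turns it into a path from $u'$ to $v'$ in
$F(\vec b,\cdot,\cdot)$. The converse holds by symmetry.
\end{proof}

It remains to treat recursion. Define the \emph{size} of a call $(u,\ell)$ to
be $0$ if $\ell=0$, and otherwise $1$ plus the sum of the sizes of its
children. That sizes are polynomially bounded is the observation behind the
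logspace evaluation of the logic in~\cite{GGHL}.

\begin{proposition}\label{prop:size}
In a graph with $N$ vertices, a call $(u,\ell)$ has size at most $N\ell^2$.
\end{proposition}
\begin{proof}
Let $\ell>0$. The size is the number of walks $u=v_0\to\cdots\to v_m$, with
$m\ge0$, along which the counter stays positive. Every such walk has $m<\ell$
and $d(v_1)\cdots d(v_m)\le\ell$. Fix $m$ and $v_m$, and walk backwards from
$v_m$ for up to $m$ steps, each time choosing an in-neighbour uniformly at
random. Each of our walks with this length and end is traced with probability
$1/(d(v_1)\cdots d(v_m))\ge1/\ell$. These events are disjoint, so there are at
most $\ell$ walks for each of the $N\ell$ choices of $m$ and $v_m$.
\end{proof}

\begin{lemma}\label{lem:stable}
Every $\LREC_=$ formula in the vocabulary $\{R,S\}$ is stable.
\end{lemma}
\begin{proof}
We use induction on the formula. By Proposition~\ref{prop:closure} and the
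remarks before it, we need only consider a formula~\eqref{eq:lrec} in which
$\phi_E$, $\phi_\sim$ and $\phi_C$ are stable.

Consider the following data of $G_{\vec a}$, each as a function of $\vec a$ and
of the tuples $u,v\in W$ that it mentions:
\begin{equation}\label{eq:data}
  \text{whether }[u]=[v],\qquad \text{whether }[u]\to[v],\qquad
  |[v]|,\qquad d([v]),\qquad C([u]).
\end{equation}
All five are stable by Proposition~\ref{prop:closure}. The first is the
transitive closure of $u=v\vee\phi_\sim(u,v)\vee\phi_\sim(v,u)$. The second and
third are then obtained by quantification and summation. The fourth is the sum
of $1/|[u]|$ over all $u\in W$ with $[u]\to[v]$. For the fifth, the relation
$\langle\vec n\rangle\in C([u])$ is obtained by quantification, and appending
$\vec n$ to both sides preserves $\equiv_r$. So all five are $r_0$-invariant
for some $r_0=O(\log^2p)$.

Every counter coded by $\vec\kappa$ is less than $L=(|U|+1)^{|\vec\kappa|}$.
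Choose an integer $J=O(\log p)$ with $|W|L^2<2^J$. Let $c$ be the dimension of
$W$, and put
\[
  k=|\vec a|+3c,\qquad r_j=r_0+j\,(J+2)\,k!.
\]
Fix two tuples $\vec a$ and $\vec b$ of values for the free variables. From now
on, classes of unprimed members of $W$ are taken in $G_{\vec a}$, and classes
of primed ones in $G_{\vec b}$. Two calls \emph{agree} if both are accepted or
neither is.

\begin{claim}
If $\ell<L$, the call $([u],\ell)$ has size less than $2^j$, and
$\vec a\,u\equiv_{r_j}\vec b\,u'$, then $([u],\ell)$ and $([u'],\ell)$ agree.
\end{claim}

If $\ell=0$, the claim holds because $C([u])=C([u'])$. This includes the case
$j=0$. So assume the claim for $j$, and let $u$, $u'$ and $\ell>0$ satisfy its
hypotheses for $j+1$.

Say that a call in $G_{\vec a}$ is \emph{heavy} if its size is at least $2^j$.
Starting from $([u],\ell)$, move to a heavy child for as long as there is one.
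This gives calls $([u_0],\ell_0),\ldots,([u_m],\ell_m)$ with $u_0=u$ and
$\ell=\ell_0>\cdots>\ell_m>0$. They all have size less than $2^{j+1}$, so none
has two heavy children. Put $u_{m+1}=u_m$ and $u_0'=u'$, and note that
$m+1\le\ell<2^J$. Proposition~\ref{prop:extend} provides $u_{m+1}'$ at a cost
of $k!$, and Proposition~\ref{prop:sequence} then provides $u_1',\ldots,u_m'$
at a cost of $J\cdot k!$, so that
\[
  \vec a\,u_iu_{i+1}\equiv_{r_j+k!}\vec b\,u_i'u_{i+1}'
  \qquad\text{for } 0\le i\le m.
\]

We show that $([u_i],\ell_i)$ and $([u_i'],\ell_i)$ agree, for
$i=m,m-1,\ldots,0$ in turn. By Proposition~\ref{prop:extend} there is a
permutation $v\mapsto v'$ of $W$, depending on $i$, such that
\[
  \vec a\,u_iu_{i+1}v\equiv_{r_j}\vec b\,u_i'u_{i+1}'v'
  \qquad\text{for all } v\in W.
\]
As $r_j\ge r_0$, the data~\eqref{eq:data} are the same on both sides. In
particular, $[u_i]\to[v]$ if, and only if, $[u_i']\to[v']$. When these edges
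exist, they lead to children $([v],\ell^*)$ and $([v'],\ell^*)$ with the same
counter, since $d([v])=d([v'])$. These two children agree:
\begin{itemize}
\item If $([v],\ell^*)$ is not heavy, they agree by the claim for $j$.
\item If it is heavy, then $i<m$, $[v]=[u_{i+1}]$ and $\ell^*=\ell_{i+1}$.
  Hence also $[v']=[u_{i+1}']$, and they agree by the case $i+1$.
\end{itemize}
The number of accepted children of $([u_i],\ell_i)$ is the sum of $1/|[v]|$
over those $v\in W$ whose class is the vertex of an accepted child, and
likewise for $([u_i'],\ell_i)$. Since $|[v]|=|[v']|$, the permutation matches
the two sums term by term. As $C([u_i])=C([u_i'])$, the two calls agree. The
case $i=0$ proves the claim.

Finally, suppose that $\vec a\equiv_{r_J}\vec b$. Then the two tuples give the
same counter $\ell<L$, and their values $w$ and $w'$ for $\vec z$ satisfy
$\vec a\,w\equiv_{r_J}\vec b\,w'$, as this only repeats entries. By
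Proposition~\ref{prop:size}, the call $([w],\ell)$ has size less than $2^J$, so
it agrees with $([w'],\ell)$. Thus the formula is $r_J$-invariant, and
$r_J=r_0+J(J+2)\,k!=O(\log^2p)$.
\end{proof}

We can now prove the theorem of Dawar and Ferreira Santos.

\begin{theorem}\label{thm:main}
No sentence of $\LREC_=$ defines $\PSP$.
\end{theorem}
\begin{proof}
Suppose some sentence does. Replacing the constant $\tgt$ by a fresh variable
gives a formula $\phi(z)$ that defines, in each $\Pfrak_p$, the upward closure
$V\times\{0\}$ of $S$. By Lemma~\ref{lem:stable}, $\phi$ is $(p-2)$-invariant
on $\Pfrak_p$ when the prime $p$ is large enough. The node $f=(1+X)^{p-1}$ has
height $p-1$, so any offset with $\lambda(f)=1$ witnesses
$(f,0)\equiv_{p-2}(f,1)$. But $\phi$ holds of $(f,0)$ and fails of $(f,1)$, a
contradiction.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} shows that $\LFP$ is not contained in $\LREC_=$, and
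hence that the inclusion of $\LREC_=$ in $\FPC$ from~\cite{GGHL} is proper. The
same proof applies if the logic is enriched with a transitive closure operator
and arbitrary predicates on numbers, since the former preserves stability by
Proposition~\ref{prop:closure} and the latter are $0$-invariant.

The proof is short because the instances have polynomial depth, so that a
polylogarithmic loss does no harm. For the same reason it does not replace the
finer tools of the earlier papers. It says nothing about instances of
logarithmic depth, such as the trees handled by the game of~\cite{DS}, and it
does not give the logarithmic quantifier rank of~\cite{BGKO}. It would be
interesting to know whether the structures $\Pfrak_p$ are also hard for
choiceless logarithmic space~\cite{GS}, which strictly extends $\LREC_=$. The
definability of $\PSP$ in that logic is a question raised in~\cite{DS}.

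\begin{thebibliography}{99}

\bibitem{BGKO}
S.~van Bergerem, M.~Grohe, S.~Kiefer, and L.~Oeljeklaus.
Simulating logspace-recursion with logarithmic quantifier depth.
In \emph{Proc.\ LICS}, 2023. arXiv:2304.12948.

\bibitem{BN}
C.~Berkholz and J.~Nordstr\"om.
Near-optimal lower bounds on quantifier depth and Weisfeiler--Leman refinement
steps. In \emph{Proc.\ LICS}, 2016. arXiv:1608.08704.

\bibitem{CGKPS}
A.~Chattopadhyay, B.~Grenet, P.~Koiran, N.~Portier, and Y.~Strozecki.
Factoring bivariate lacunary polynomials without heights.
In \emph{Proc.\ ISSAC}, 2013. arXiv:1206.4224.

\bibitem{DS}
A.~Dawar and F.~Ferreira Santos.
Separating LREC from LFP.
In \emph{Proc.\ LICS}, 2022. arXiv:2107.05296.

\bibitem{EI}
K.~Etessami and N.~Immerman.
Tree canonization and transitive closure.
\emph{Information and Computation}, 157:2--24, 2000.

\bibitem{Fagin}
R.~Fagin.
Generalized first-order spectra and polynomial-time recognizable sets.
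In \emph{Complexity of Computation}, SIAM--AMS Proceedings 7, pages 43--73,
1974.

\bibitem{GS}
E.~Gr\"adel and S.~Schalth\"ofer.
Choiceless logarithmic space.
In \emph{Proc.\ MFCS}, 2019.

\bibitem{GGHL}
M.~Grohe, B.~Gru{\ss}ien, A.~Hernich, and B.~Laubner.
L-recursion and a new logic for logarithmic space.
\emph{Logical Methods in Computer Science}, 9(1:11), 2013.

\bibitem{Hajos}
G.~Haj\'os.
Solution to problem 41 (in Hungarian).
\emph{Matematikai Lapok}, 4:40--41, 1953.

\bibitem{Hella}
L.~Hella.
Logical hierarchies in PTIME.
\emph{Information and Computation}, 129:1--19, 1996.

\bibitem{Imm81}
N.~Immerman.
Number of quantifiers is better than number of tape cells.
\emph{Journal of Computer and System Sciences}, 22:384--406, 1981.

\bibitem{Imm99}
N.~Immerman.
\emph{Descriptive Complexity}. Springer, 1999.

\bibitem{Libkin}
L.~Libkin.
\emph{Elements of Finite Model Theory}. Springer, 2004.

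\bibitem{Savitch}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences}, 4:177--192, 1970.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{Journal of Computer and System Sciences}, 26:362--391, 1983.

\end{thebibliography}

\end{document}
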